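\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\la}{\lambda}
\newcommand*{\ga}{\gamma}
\newcommand*{\eps}{\varepsilon}
\renewcommand*{\phi}{\varphi}
\newcommand*{\git}{/\!\!/}
\newcommand*{\norm}[1]{\|#1\|}
\newcommand*{\Zss}{Z^{\mathrm{ss}}}
\newcommand*{\Zs}{Z^{\mathrm{s}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
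\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Direct Construction of the Moduli Space of Decorated Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beck's theorem that semistable principal bundles on a
curve with a local decoration have a projective moduli space. The space is
obtained as a single GIT quotient of a scheme of tensors. Two elementary
estimates identify the semistable locus: tensors that do not come from a bundle
are uniformly unstable, and those that come from a semistable decorated bundle
are almost semistable. No auxiliary moduli problem or notion of stability is
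needed.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
Consider a complex smooth projective curve $X$ with a marked point, a reductive
group $G$ and a representation $V$ of $G$. A \emph{decorated principal bundle}
consists of a principal $G$-bundle and a point in the fiber of the associated
$\PP(V)$-bundle at the marked point. Parabolic structures and level structures
are special cases. Beck \cite{Beck} introduced a stability condition for these
objects, which depends on a character $\chi$ and a rational number $\delta>0$.
He proved that the semistable objects have a projective moduli space if $V$
consists of tensors of degree $a$ and $a\delta<1$. This extends work of
Ramanathan \cite{Ram} and of Heinloth and Schmitt \cite{HS}.

Beck's proof follows the method of Schmitt \cite{Schmitt08} and builds on
\cite{BeckSwamps}. It first constructs moduli spaces of tuples of vector bundles
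with two decorations, by way of section stability and a proper Gieseker
morphism. It then shows that their stability condition becomes constant for
large values of an extra parameter, and finally passes to pseudo principal
bundles along a finite morphism. For the related problem of decorations along
the whole curve, Halpern-Leistner and Fernandez Herrero \cite{HLH} obtain
(relatively) proper good moduli spaces from the theory of
$\Theta$-stratifications. We know of no second proof of Beck's theorem.

The purpose of this article is to prove the theorem without these intermediate
steps. The precise statement is Theorem \ref{thm:main}. It includes the
description of S-equivalence, and it allows several marked points and
disconnected groups. The only substantial results we quote are the basic
theorems of GIT and the semistability of tensor products of semistable vector
bundles.

\subsection*{Outline}
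Section \ref{sec:prelims} collects facts about filtrations and GIT. The
construction takes place in Section \ref{sec:moduli}. We embed $G$ in $\SL(W)$.
The $G$-invariant multilinear forms on $W$ then induce tensors on the space $Y$
of sections of a twist of the associated vector bundle. Such tensors form an
\emph{affine} scheme, and we take the quotient by $\GL(Y)$. In the
Hilbert--Mumford criterion the tensors therefore only decide which one-parameter
subgroups have a limit. They do not contribute to the weight, and so they need
no stability parameter.

The hard part of such a construction is usually to test a semistable object
against arbitrary filtrations of $Y$. We avoid it as follows. Every point that
does not come from a bundle has normalized Hilbert--Mumford weight at most
$-\eps$, where $\eps>0$ is independent of the twist
(Proposition \ref{prop:boundary}). For a large twist, every point of a bounded
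family of bundles has normalized weights greater than $-\eps$
(Proposition \ref{prop:interior}). If such a point is unstable, its worst
degeneration is therefore again a bundle, and then it is given by a
destabilizing reduction of the structure group. Section \ref{sec:examples}
lists some special cases.

Several ingredients are borrowed. The description of principal bundles by
sections of $\Hom\git G$ is due to Schmitt \cite{Schmitt02}. For $G=\SL(W)$ our
tensor is Gieseker's \cite{Gie}. Affine quotients twisted by a character were
used by King \cite{King} and, for bundles of rank two, by Mukai \cite{Mukai}.
Worst degenerations come from the work of Kempf \cite{Kempf} and
Ramanan--Ramanathan \cite{RR}, and their relation to Harder--Narasimhan
filtrations is studied in \cite{Hoskins,Zamora}. What we believe to be new is
the pair of estimates and its use in the comparison of the stability conditions.

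\subsection*{Notation and Conventions}
Schemes are of finite type over $\CC$, and points are closed points. The curve
$X$ is connected of genus $g$. Reductive groups may be disconnected. The points
of $\PP(V)$ are the non-zero linear forms on $V$ up to scalars. We write $P_V$
for the vector bundle associated with a principal bundle $P$ and a
representation $V$, and $[x]_+:=\max\{x,0\}$. The sign $(\ge)$ means $\ge$ for
semistability and $>$ for stability.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Filtrations}
A \emph{filtration} of a vector space or vector bundle $E$ is a decreasing, left
continuous family of subspaces or subbundles $E^\ga$, $\ga\in\RR$, which goes
from $E$ to $0$ and jumps at rational numbers. We set
$\gr^\ga E:=E^\ga/E^{>\ga}$. The \emph{weights} are the numbers $\ga$, each
repeated $\rk(\gr^\ga E)$ times. A filtration is \emph{trivial} if all weights
vanish, and \emph{balanced} if their sum vanishes. If $\ell$ is additive in
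exact sequences and $\ga_0$ lies below all weights, then
\begin{equation}\label{eq:abel}
 \sum_\ga \ga\,\ell(\gr^\ga E)
 =\ga_0\,\ell(E)+\int_{\ga_0}^\infty \ell(E^\ga)\,d\ga\,.
\end{equation}
Tensor products are filtered by adding weights. For a homomorphism $s$ defined
on $E$ we put
\[
 \wt(s):=\max\{\ga \mid s_{|E^\ga}\neq 0\}\,,\qquad \wt(0):=-\infty\,.
\]
A linear form $s\neq0$ induces a form on $\gr^{\wt(s)}E$, whose extension by
zero to $\gr E$ is denoted by $\gr s$. A one-parameter subgroup acting on a
vector space $E$ defines the filtration in which $E^\ga$ is the sum of the
eigenspaces of weight at least $\ga$.

We index the Harder--Narasimhan filtration of a vector bundle $E$ on $X$ so that
$\gr^\ga E$ is semistable of slope $\ga$. Its weights
$\mu_1\ge\dots\ge\mu_{\rk E}$ are called the \emph{slopes} of $E$.

\begin{lemma}\label{lem:HN}
Let $E$ be a vector bundle on $X$ with its Harder--Narasimhan filtration.
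\begin{enumerate}
 \item We have $h^0(E)\le\sum_j[\mu_j+1]_+$. If all slopes exceed $2g-2$, then
 $H^1(E)=0$.
 \item Every homomorphism $f\colon E^{\otimes k}\to\OO_X$ satisfies
 $\wt(f)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $E$ is semistable of slope $\mu$. It has no sections if
$\mu<0$. Otherwise its sections inject into its fibers at
$\lfloor\mu\rfloor+1$ points. The second claim follows by Serre duality.

(ii) Tensor products of semistable bundles are semistable
\cite[Theorem 3.1.4]{HL}. Hence $(E^{\otimes k})^{>0}$ is an iterated extension
of semistable bundles of positive slope, and these have no non-zero maps to
$\OO_X$.
\end{proof}

\subsection{Geometric Invariant Theory}
\label{subsec:GIT}
Let $Y$ be a vector space of dimension $p$, let $U_0,\dots,U_N$ be
representations of $\Gamma:=\GL(Y)$, and let
\[
 Z\subset U_0^\vee\times\PP(U_1)\times\dots\times\PP(U_N)
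\]
be an invariant closed subscheme. Given $\delta_i\in\QQ_{>0}$, we linearize the
action in a multiple of $\det(Y)^{-1}\otimes\OO(\delta_1,\dots,\delta_N)$.

Let $z=(\phi,v_1,\dots,v_N)\in Z$, and let $\la$ be a one-parameter subgroup of
$\Gamma$ with weights $w_1,\dots,w_p$ on $Y$. We call $\la$ \emph{admissible}
for $z$ if the \emph{limit} $z_0=\lim_{t\to0}\la(t)z$ exists, that is, if
$\wt(\phi)\le0$. The limit consists of the weight zero component of $\phi$ and
the forms $\gr v_i$. The Hilbert--Mumford weight and the norm of $\la$ are
\[
 \mu(\la,z):=-\sum_k w_k+\sum_i\delta_i\wt(v_i)\,,\qquad
 \norm{\la}:=\sum_k|w_k|\,.
\]
Admissibility, weight and norm depend only on the filtration of $Y$, which we
also denote by $\la$. They are compatible with scaling, so we allow rational
weights and clear denominators when necessary.

\begin{proposition}\label{prop:GIT}
In this situation the following hold.
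\begin{enumerate}
 \item A point $z$ is \textup{(}semi-\textup{)}stable if and only if
 $\mu(\la,z)\,(\ge)\,0$ for all non-trivial admissible $\la$.
 \item The good quotient $\Zss\git\Gamma$ exists and is projective over
 $U_0^\vee\git\Gamma$. It contains the geometric quotient $\Zs/\Gamma$ as an
 open subscheme.
 \item Let $z$ be semistable. The limit under an admissible $\la$ is semistable
 if and only if $\mu(\la,z)=0$. Some such limit lies in the unique closed orbit
 in the fiber of $\Zss\to\Zss\git\Gamma$ through $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) and (ii) see \cite[Corollary 1.1 and \S2]{GHH}. An invariant section
that is non-zero at $z$ vanishes along $\la(t)z$ at $t=0$ to an order
proportional to $\mu(\la,z)$. This gives the first part of (iii). The second
part is the Hilbert--Mumford theorem \cite[Theorem 1.4]{Kempf}, applied to the
affine open set on which such a section is non-zero.
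\end{proof}

The next lemma is an elementary variant of \cite[Proposition 1.9]{RR}.

\begin{lemma}\label{lem:worst}
Let $z\in Z\setminus\Zss$. The function $\mu(\la,z)/\norm{\la}$ on non-trivial
admissible one-parameter subgroups attains a minimum $-e<0$. Let $z_0$ be the
limit under a minimizer $\la$. Then
\[
 \mu(\la',z_0)\ge-e\norm{\la'}
\]
for every filtration $\la'$ that is admissible for $z_0$ and preserved by the
stabilizer of $z_0$.
\end{lemma}
\begin{proof}
Fix a basis of $Y$ and the signs of the $w_k$. The admissible diagonal weight
vectors of norm one form a rational polytope, on which $\mu$ is the maximum of
finitely many rational linear functions. The polytope and the functions depend
only on the signs and on which weight components of $\phi,v_1,\dots,v_N$ vanish.
So only finitely many cases occur as the basis varies, and the minimum is
attained at a rational point.

Since $\la$ fixes $z_0$, it preserves the filtration $\la'$. We may thus take
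$\la$ and $\la'$ diagonal in the same basis. For $k\gg0$ the weights of
$k\la+\la'$ on the $U_i$ are ordered lexicographically, first by $\la$ and then
by $\la'$. Hence $k\la+\la'$ is admissible for $z$, and
\[
 -ek\norm{\la}+\mu(\la',z_0)=\mu(k\la+\la',z)
 \ge-e\norm{k\la+\la'}\ge-ek\norm{\la}-e\norm{\la'}\,.\qedhere
\]
\end{proof}

\subsection{Weighted Reductions}
From now on $G\subset\SL(W)$ is a closed reductive subgroup and $r:=\dim W$. An
\emph{invariant form} is a $G$-invariant linear form $f$ on $W^{\otimes k}$ for
some $k\ge1$. The determinant is an example. As $G$ is reductive, for every
vector space $Y$ the ring $\CC[\Hom(Y,W)]^G$ is spanned by the constants and the
\emph{coefficients} $h\mapsto f(hy_1\otimes\dots\otimes hy_k)$ of invariant
forms.

Let $P$ be a principal $G$-bundle on $X$ and $E:=P_W$. An invariant form induces
a homomorphism $f\colon E^{\otimes k}\to\OO_X$. For a one-parameter subgroup
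$\xi$ of $G$, the stabilizer of its filtration of $W$ is the parabolic subgroup
\[
 Q(\xi)=\{h\in G\mid \lim\nolimits_{t\to0}\xi(t)h\xi(t)^{-1}\text{ exists}\}\,.
\]
A \emph{weighted reduction} of $P$ is a pair $(\xi,\beta)$, where $\beta$ is a
reduction of $P$ to $Q(\xi)$. It induces a filtration on every $P_V$. Extending
the structure group of $\beta$ along $h\mapsto\lim_{t\to0}\xi(t)h\xi(t)^{-1}$
gives a $G$-bundle $\gr P$, and $(\gr P)_V=\gr(P_V)$ functorially in $V$.

The following criterion is known in several forms, see
\cite[Proposition 2.6.3.4]{Schmitt08} and \cite[\S1]{Heinloth}. The conjugacy
statement in its proof goes back to Kraft and Kuttler, see
\cite[Theorem 3.3]{BMRT}. We include the whole argument.

\begin{lemma}\label{lem:reduction}
A filtration of $E$ with integral weights comes from a weighted reduction of $P$
if and only if it is balanced and $\wt(f)\le0$ for all invariant forms $f$.
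\end{lemma}
\begin{proof}
The conditions are necessary because $\xi$ lies in $\SL(W)$ and fixes every $f$.

For the converse we first consider one fiber $E_x$, which we identify with $W$
by a point of $P_x$. Let $\xi$ be a one-parameter subgroup of $\SL(W)$ inducing
the filtration. The group $\SL(W)$ acts transitively on the closed subvariety
$G\backslash\SL(W)$ of $\End(W)\git G$, and the class $o$ of the identity has
stabilizer $G$. Since $\wt(f)\le0$ for all $f$, the limit
$o_0=\lim_{t\to0}\xi(t)o$ exists. Let $U\subset\SL(W)$ be the group of elements
whose conjugates by $\xi(t)$ tend to $1$ for $t\to0$, and $Q^-$ the group of
those whose conjugates converge for $t\to\infty$. The big cell $UQ^-$ is open,
so $UQ^-o_0$ is a $\xi$-invariant open neighborhood of $o_0$. Thus $o=uho_0$
with $u\in U$ and $h\in Q^-$. The curve
\[
 t\mapsto\xi(t)u^{-1}o=\xi(t)h\xi(t)^{-1}o_0
\]
converges both for $t\to0$ and for $t\to\infty$. It lies in an affine variety,
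so it is constant. Therefore $u\xi u^{-1}$ fixes $o$. It is a one-parameter
subgroup of $G$ that induces the given filtration of $E_x$.

The filtration of $E$ is a section of a bundle of flag varieties associated with
$P$. We have shown that its values lie in $G$-orbits $G/Q(\xi)$, where $\xi$ is
a one-parameter subgroup of $G$ with prescribed weights on $W$. A maximal torus
of $G$ contains only finitely many such $\xi$. So these orbits are finite in
number, and they are closed because they are projective. Since $X$ is connected
and reduced, the section factors through one of the bundles $P/Q(\xi)$.
\end{proof}

\section{Moduli of Decorated Principal Bundles}
\label{sec:moduli}

\subsection{Stability, S-Equivalence and Families}
We fix distinct points $x_1,\dots,x_N\in X$ with $N\ge1$, numbers
$\delta_i\in\QQ_{>0}$ and a rational character $\chi\in X^*(G)\otimes\QQ$. For
each $i$ let $V_i$ be a direct summand of the $G$-module
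$(W^{\otimes a_i})^{\oplus b_i}$.

\begin{definition}
A \emph{decorated principal bundle} $(P,s)$ consists of a $G$-bundle $P$ on $X$
and points $s_i\in\PP(P_{V_i|x_i})$, $1\le i\le N$. With $E:=P_W$, it is
\emph{\textup{(}semi-\textup{)}stable} if
\[
 \nu(\xi,\beta):=-\sum_\ga\ga\deg(\gr^\ga E)+\sum_i\delta_i\wt(s_i)
 -\langle\chi,\xi\rangle\ (\ge)\ 0
\]
for all weighted reductions $(\xi,\beta)$ with non-trivial $\xi$.
\end{definition}

\begin{definition}
A weighted reduction of a semistable $(P,s)$ is \emph{critical} if
$\nu(\xi,\beta)=0$. \emph{S-equivalence} is the smallest equivalence relation on
isomorphism classes that identifies $(P,s)$ with $(\gr P,\gr s)$ for every
critical weighted reduction.
\end{definition}

A \emph{family} over a scheme $S$ is a $G$-bundle $P$ on $S\times X$ together
with invertible quotients of the bundles $P_{V_i|S\times\{x_i\}}$. Given a
decomposition $W=\bigoplus_jW_j$ into $G$-submodules, the \emph{type} of a
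$G$-bundle $P$ on $X$ is the tuple of degrees of the $P_{W_j}$.

\begin{theorem}\label{thm:main}
Assume $a_i\delta_i<1$ for all $i$. The functor of isomorphism classes of
families of semistable decorated principal bundles is corepresented by a
projective scheme $M$, whose points are the S-equivalence classes. An open
subscheme of $M$ is a coarse moduli space for the stable decorated principal
bundles. The same holds for bundles of a fixed type.
\end{theorem}

\begin{remark}
The case $N=1$ contains the theorem of \cite[\S3.3]{Beck}. That paper works with
increasing flags, so its one-parameter subgroup is our $\xi^{-1}$. After this
substitution the definitions agree. Its representation is a summand of
$(W^{\otimes a})^{\oplus b}\otimes\det(W)^{-c}$, and the last factor is trivial
on $G$, since the embedding fixed in \cite[\S3.1]{Beck} lands in $\SL(W)$.

A subgroup of $\GL(W)$ and bundles of a fixed type are covered as well. Replace
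$W$ by $W\oplus\det(W)^{-1}$ and $V$ by $V\otimes\det(W)^c$. This keeps $a$ and
changes $\nu$ by a constant multiple of $\langle\det,\xi\rangle$, which can be
absorbed in $\chi$.
\end{remark}

The proof occupies the rest of this section.

\subsection{Removal of the Character and Boundedness}
Choose $k>0$ such that $\psi:=-k\chi$ is a character. As $G$ is closed in
$\End(W)$, every irreducible representation of $G$ is a summand of a tensor
power of $W$. Let $\psi$ occur in $W^{\otimes a}$. We add $l>a$ new marked
points, each with the representation $\psi$ and the parameter $1/(kl)$. Since
$\psi$ is one-dimensional, this adds no data to a family. The new points satisfy
the hypothesis of the theorem, and together they contribute
$-\langle\chi,\xi\rangle$ to $\nu$. So they can replace the character, and
\emph{from now on we assume $\chi=0$}.

\begin{lemma}\label{lem:bounded}
If $(P,s)$ is semistable, then the slopes of $E=P_W$ lie in $[-rN,N]$.
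\end{lemma}
\begin{proof}
The Harder--Narasimhan filtration of $E$ is balanced because $\deg E=0$. By
Lemmas \ref{lem:HN}(ii) and \ref{lem:reduction}, a multiple of it comes from a
weighted reduction. (This is the classical canonical reduction, cf.\
\cite[\S10]{AB}.) Since $\wt(s_i)\le a_i\mu_1$ and $\mu_1\ge0$, semistability
gives $0\le-\sum_j\mu_j^2+N\mu_1$. Hence $\mu_1\le N$, and the lower bound
follows from $\sum_j\mu_j=0$.
\end{proof}

We now fix the constants of the construction. Put
\[
 C:=(r+4)(g+N)\,,\qquad
 \eps:=\min\Bigl\{\frac1{2r},\,1-a_1\delta_1,\dots,1-a_N\delta_N\Bigr\}\,,
\]
and choose an integer $m>C+C/\eps$. Let $L$ be a line bundle of degree $m-1$ on
$X$, trivialized at the $x_i$, and let $Y$ be a vector space of dimension
$p:=r(m-g)$. For a vector bundle $F$ on $X$ the Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
 h^0(F\otimes L)-h^1(F\otimes L)=\deg F+(m-g)\rk F\,.
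\end{equation}
Let $(P,s)$ be semistable. Lemmas \ref{lem:HN}(i) and \ref{lem:bounded} give
$H^1(E\otimes L(-D))=0$ for all divisors $D\ge0$ of degree at most $N$. Hence
\begin{equation}\label{eq:regular}
 H^1(E\otimes L)=0\,,\qquad E\otimes L\text{ is globally generated}\,,\qquad
 H^0(E\otimes L)\to\bigoplus\nolimits_iE_{x_i}\text{ is surjective}\,.
\end{equation}

\subsection{Construction of the Parameter Space}
Set $H:=\Hom(Y,W)$ and $B:=H\git G$. Then $B_L:=(H\otimes L)\git G$ is a fiber
bundle over $X$ with fiber $B$. A section $\phi$ of $B_L$ determines, for each
invariant form $f$ of degree $k$, a tensor
\[
 \phi_f\colon Y^{\otimes k}\otimes\OO_X\to L^k\,.
\]
Choose finitely many invariant forms, of degrees $k_j$, whose coefficients
generate $\CC[B]$. The relations between these generators define a closed
subscheme
\[
 A\subset U_0^\vee:=\bigoplus\nolimits_j
 \Hom\bigl(Y^{\otimes k_j},H^0(L^{k_j})\bigr)\,,
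\]
whose $S$-valued points are the sections of $B_L$ over $S\times X$. The group
$\Gamma=\GL(Y)$ acts on $A$, and each map $\phi\mapsto\phi_f$ is an equivariant
morphism. So a filtration of $Y$ is admissible for $\phi$ if and only if
$\wt(\phi_f)\le0$ for all $f$.

The $r\times r$ minors are $G$-invariant functions on $H$. Hence the set
$H^\circ$ of surjective maps is the preimage of an open set $B^\circ\subset B$.
The locus where a given minor is non-zero is $G$-equivariantly the product of
$\GL(W)$ and an affine space with trivial action. Therefore $H^\circ\to B^\circ$
is a principal $G$-bundle. It follows that a section of $B^\circ_L$ over
$S\times X$ is the same as an isomorphism class of pairs $(P,q)$, where $P$ is a
$G$-bundle and $q\colon Y\otimes\OO_{S\times X}\to P_W\otimes L$ is a
surjection. In these terms $\phi_f=f\circ q^{\otimes k}$.

To record the decorations, set $U_i:=(Y^{\otimes a_i})^{\oplus b_i}$. Each
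$h\in H^\circ$ induces a surjection $U_i\to V_i$. Thus
$H^\circ\times^G\PP(V_i)$ is a projective subbundle of $B^\circ\times\PP(U_i)$.
Let $R_i$ be its closure in $B\times\PP(U_i)$. Our parameter space is the
invariant closed subscheme
\[
 Z:=\Bigl\{(\phi,v_1,\dots,v_N)\in A\times\prod\nolimits_i\PP(U_i)\Bigm|
 (\phi(x_i),v_i)\in R_i\text{ for all }i\Bigr\}\,,
\]
linearized as in Section \ref{subsec:GIT}.

Let $Z^\circ\subset Z$ be the locus where $\phi$ takes values in $B_L^\circ$ and
the resulting map $Y\to H^0(P_W\otimes L)$ is bijective. By \eqref{eq:RR} we
have $H^1(P_W\otimes L)=0$ there. Cohomology and base change shows that
$Z^\circ$ is open, and gives the following description.

\begin{lemma}\label{lem:functor}
The scheme $Z^\circ$ represents the functor of triples $(P,s,q)$ up to
isomorphism. Here $(P,s)$ is a family over $S$ such that $P_W\otimes L$ is
fiberwise globally generated with vanishing $H^1$, and $q$ is an isomorphism
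$Y\otimes\OO_S\to\pr_{S*}(P_W\otimes L)$. The group $\Gamma$ acts by changing
$q$.\qed
\end{lemma}

\subsection{Two Estimates}

\begin{proposition}\label{prop:boundary}
Every $z\in Z\setminus Z^\circ$ has a non-trivial admissible filtration $\la$,
preserved by the stabilizer of $z$, such that $\mu(\la,z)\le-\eps\norm{\la}$.
\end{proposition}
\begin{proof}
We first attach a vector bundle to $z=(\phi,v_1,\dots,v_N)$. Let $K$ be the
function field of $X$. Let $J\subset Y\otimes K$ be the subspace of those
vectors which annihilate every $\phi_f$ when inserted in any one of its
arguments. Let $q\colon Y\otimes\OO_X\to E\otimes L$ be the locally free
quotient with generic kernel $J$. Every $\phi_f$ comes from a homomorphism
$E^{\otimes k}\to\OO_X$, and the stabilizer of $z$ acts on $E$.

Over $\bar K$ the generic value of $\phi$ lifts to a linear map
$h\colon Y\otimes\bar K\to W\otimes\bar K$, because $H\to B$ is surjective. As
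$J$ is defined by linear equations over $K$, we have
$\ker h\subset J\otimes\bar K$. Hence $\rk E\le r$. If $\rk E=r$, then $h$ is
surjective, and so $\phi_{\det}\neq0$.

\emph{Case 1: $\rk E<r$ or $H^1(E\otimes L)\neq0$.} Give $E$ its
Harder--Narasimhan filtration. The slopes satisfy $\mu_j+m\ge1$, since
$E\otimes L$ is globally generated. Define $\la$ by
\[
 Y^\ga:=q^{-1}H^0(E^\ga\otimes L)\quad\text{for }\ga\le m\,,\qquad
 Y^\ga:=0\quad\text{for }\ga>m\,.
\]
This filtration is preserved by the stabilizer, and it is admissible by Lemma
\ref{lem:HN}(ii). Its weights lie in $[-m,m]$, so that $\norm{\la}\le rm^2$ and
$\wt(v_i)\le a_im$. For $\ga\le m$, Lemma \ref{lem:HN}(i) gives
\[
 \codim Y^\ga\le h^0\bigl((E/E^\ga)\otimes L\bigr)
 \le\sum_{\mu_j<\ga}(m+\mu_j)\,.
\]
By integration,
\[
 \sum_k(m-w_k)=\int_{-\infty}^m\codim Y^\ga\,d\ga
 \le\sum_{j=1}^{\rk E}[m-\mu_j]_+(m+\mu_j)\,.
\]
Each summand on the right is at most $m^2$. Either there are fewer than $r$
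summands, or $H^1(E\otimes L)\neq0$. In the latter case the smallest slope
satisfies $m+\mu_j\le2g$, so its summand is at most $4gm$. In both cases the sum
is at most $(r-1)m^2+4gm$. As $m\ge2C$, we obtain
\[
 \mu(\la,z)\le-pm+(r-1)m^2+4gm+Nm\le-m^2+Cm\le-\frac{m^2}2\le-\eps\norm{\la}\,.
\]
In particular $\mu(\la,z)<0$, so $\la$ is non-trivial.

\emph{Case 2: $\rk E=r$ and $H^1(E\otimes L)=0$.} Let $\Delta\ge0$ be the
divisor of zeros of the map $\det E\to\OO_X$ induced by $\phi_{\det}$. For
$x\notin\Delta$ the point $\phi(x)$ is the class of a surjection $h\in H^\circ$.
Moreover $\ker h=\ker q_x$, since both are the kernel of the alternating form
$\phi_{\det}(x)$.

Let $Y'$ be the kernel of $Y\to H^0(E\otimes L)$. By \eqref{eq:RR} we have
$h^0(E\otimes L)=p-\deg\Delta$, so $\dim Y'\ge\deg\Delta$. If $Y'$ were zero, we
would get $\Delta=0$ and $z\in Z^\circ$. Thus $Y'\neq0$. Let $\la$ be the
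filtration with weight $1$ on $Y'$ and weight $0$ on $Y/Y'$. It is preserved by
the stabilizer, and it is admissible because all $\phi_f$ factor through $Y/Y'$.
We always have $\wt(v_i)\le a_i$. If $x_i\notin\Delta$, then $v_i$ factors
through $q_{x_i}$ by the definition of $R_i$, so $\wt(v_i)=0$. Therefore
\[
 \mu(\la,z)\le-\dim Y'+\sum_{x_i\in\Delta}a_i\delta_i
 \le-\dim Y'+(1-\eps)\deg\Delta\le-\eps\dim Y'=-\eps\norm{\la}\,.\qedhere
\]
\end{proof}

The second estimate uses semistability only through the bound on the slopes.

\begin{proposition}\label{prop:interior}
Let $z=(P,s,q)\in Z^\circ$ with $(P,s)$ semistable. Then
$\mu(\la,z)>-\eps\norm{\la}$ for every non-trivial admissible $\la$.
\end{proposition}
\begin{proof}
Let $\rho(\ga)$ be the rank of the subsheaf of $E\otimes L$ generated by
$Y^\ga$. By Lemmas \ref{lem:HN}(i) and \ref{lem:bounded},
\begin{equation}\label{eq:crude}
 \dim Y^\ga\le(m+N)\,\rho(\ga)\,.
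\end{equation}
Write $\rho(\ga)=\#\{j\mid\ga_j\ge\ga\}$ with $\ga_1\ge\dots\ge\ga_r$. There are
sections $y_j\in Y^{\ga_j}$ that form a basis at the generic point. Then
$\phi_{\det}(y_1\otimes\dots\otimes y_r)\neq0$, so admissibility implies
$\sum_j\ga_j\le0$. In particular $\theta:=-\ga_r\ge0$. From \eqref{eq:crude} we
get
\begin{equation}\label{eq:high}
 \sum_k[w_k+\theta]_+=\int_{-\theta}^\infty\dim Y^\ga\,d\ga
 \le(m+N)\sum_j(\ga_j+\theta)\le r(m+N)\theta\,.
\end{equation}

Let $-\theta_i$ be the largest $\ga$ for which $Y^\ga\to E_{x_i}$ is surjective.
Then $\theta_i\ge\theta$ and $\wt(v_i)\ge-a_i\theta_i$. By \eqref{eq:regular}
the map $Y\to\bigoplus_iE_{x_i}$ is surjective, whence
$\codim Y^\ga\ge\#\{i\mid\ga>-\theta_i\}$. This gives
\begin{equation}\label{eq:low}
 \sum_k[-w_k-\theta]_+=\int_{-\infty}^{-\theta}\codim Y^\ga\,d\ga
 \ge\sum_i(\theta_i-\theta)\,.
\end{equation}
Since $-w_k=\theta-[w_k+\theta]_++[-w_k-\theta]_+$ and $a_i\delta_i<1$, the
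inequalities \eqref{eq:high} and \eqref{eq:low} yield
\[
 \mu(\la,z)\ge p\theta-r(m+N)\theta-N\theta+\sum_i(1-a_i\delta_i)\theta_i
 \ge-C\theta\,.
\]
Finally, $\rho(\ga)\le r-1$ for $\ga>-\theta$. By \eqref{eq:crude}, at least
$p-(r-1)(m+N)\ge m-C$ of the weights $w_k$ are at most $-\theta$. Hence
$\norm{\la}\ge(m-C)\theta$, and the claim follows from $C/(m-C)<\eps$.
\end{proof}

\subsection{Comparison of Stability Conditions}
In the next two lemmas $z=(P,s,q)$ is a point of $Z^\circ$ and $E=P_W$.

\begin{lemma}\label{lem:limit}
Let $\la$ be an admissible one-parameter subgroup whose limit $z_0$ lies in
$Z^\circ$. Then the subsheaves $E^\ga\otimes L$ generated by the $Y^\ga$ define
a filtration of $E$ that comes from a weighted reduction. For every such
reduction $(\xi,\beta)$ we have
\[
 z_0=(\gr P,\gr s,\gr q)\,,\qquad\mu(\la,z)=\nu(\xi,\beta)\,,
\]
and $\xi$ is non-trivial if $\la$ is.
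\end{lemma}
\begin{proof}
Let $q_0$ be the locally free quotient of $Y\otimes\OO_X$ given by $z_0$. For
each $x\in X$, the space $\ker q_{0,x}$ is the limit of $\la(t)\ker q_x$ in the
Grassmannian, which is $\gr(\ker q_x)$. So $q_0$ is a direct sum of locally free
quotients of the sheaves $\gr^\ga Y\otimes\OO_X$, and
$\dim q_x(Y^\ga)=\dim q_{0,x}(Y^\ga)$ does not depend on $x$. Thus the $E^\ga$
are subbundles and $q_0=\gr q$.

As $q$ maps the filtration of $Y\otimes\OO_X$ onto that of $E\otimes L$, we have
$\wt(f)=\wt(\phi_f)\le0$ for all invariant forms. The sum of the weights of $E$
is $\wt(\phi_{\det})$. It vanishes because $\phi_{\det}$ has a non-zero limit.
So Lemma \ref{lem:reduction} provides $(\xi,\beta)$.

The tensors of $(\gr P,\gr q)$ are the weight zero components of the $\phi_f$.
The surjection $U_i\to P_{V_i|x_i}$ also maps filtration onto filtration. Hence
$\wt(v_i)=\wt(s_i)$, and $\gr v_i$ is the pullback of $\gr s_i$. This identifies
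$z_0$. Finally, $z_0\in Z^\circ$ and \eqref{eq:RR} imply
\[
 \dim\gr^\ga Y=\deg(\gr^\ga E)+(m-g)\rk(\gr^\ga E)\,.
\]
Thus $\sum_kw_k=\sum_\ga\ga\deg(\gr^\ga E)$, and every weight of $\la$ is a
weight of $\xi$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $(\xi,\beta)$ be a weighted reduction of $P$ with non-trivial $\xi$. The
filtration $\la$ given by $Y^\ga:=H^0(E^\ga\otimes L)$ is non-trivial and
admissible, and $\mu(\la,z)\le\nu(\xi,\beta)$. If its limit lies in $Z^\circ$,
then the decorated bundle of the limit is $(\gr P,\gr s)$.
\end{lemma}
\begin{proof}
The smallest weight of $E$ is negative. It is also a weight of $Y$, because $Y$
generates $E\otimes L$. Since $q$ respects the filtrations, we have
$\wt(\phi_f)\le\wt(f)\le0$ and $\wt(v_i)\le\wt(s_i)$. By \eqref{eq:RR} we have
$\dim Y^\ga\ge\deg E^\ga+(m-g)\rk E^\ga$, with equality for $\ga\ll0$. As the
filtration of $E$ is balanced, \eqref{eq:abel} gives
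$\sum_kw_k\ge\sum_\ga\ga\deg(\gr^\ga E)$. This proves the inequality.

Suppose that the limit lies in $Z^\circ$. By Lemma \ref{lem:limit} the $Y^\ga$
generate a balanced filtration by subbundles of the $E^\ga$. Formula
\eqref{eq:abel} for the rank shows that the two filtrations coincide. So Lemma
\ref{lem:limit} applies to $(\xi,\beta)$.
\end{proof}

\begin{proposition}\label{prop:comparison}
We have $\Zss\subset Z^\circ$. Moreover:
\begin{enumerate}
 \item A point $z=(P,s,q)\in Z^\circ$ is \textup{(}semi-\textup{)}stable if and
 only if $(P,s)$ is.
 \item Two points of $\Zss$ have the same image in $\Zss\git\Gamma$ if and only
 if their decorated bundles are S-equivalent.
\end{enumerate}
\end{proposition}
\begin{proof}
The inclusion follows from Proposition \ref{prop:boundary}.

(i) If $z$ is (semi-)stable, then so is $(P,s)$ by Lemma \ref{lem:sections}.

Suppose that $(P,s)$ is semistable and $z$ is not. Take $e$, $\la$ and $z_0$ as
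in Lemma \ref{lem:worst}. Proposition \ref{prop:interior} gives $e<\eps$. Hence
$z_0$ has no filtration as in Proposition \ref{prop:boundary}, and so
$z_0\in Z^\circ$. Now Lemma \ref{lem:limit} yields a weighted reduction with
$\nu(\xi,\beta)=\mu(\la,z)<0$, a contradiction.

If $z$ is semistable but not stable, there is a non-trivial admissible $\la$
with $\mu(\la,z)=0$. Its limit lies in $\Zss\subset Z^\circ$, so $(P,s)$ is not
stable by Lemma \ref{lem:limit}.

(ii) Let $z=(P,s,q)\in\Zss$. For a non-trivial critical reduction, the
filtration of Lemma \ref{lem:sections} satisfies $\mu(\la,z)=0$. Its limit
therefore lies in $\Zss\subset Z^\circ$, has the same image as $z$, and
represents $(\gr P,\gr s)$. So S-equivalent bundles have the same image.
Conversely, by Proposition \ref{prop:GIT}(iii) and Lemma \ref{lem:limit}, some
critical reduction takes $(P,s)$ to the decorated bundle of the unique closed
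orbit in the fiber through $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Set $M:=\Zss\git\Gamma$. The scalars in $\Gamma$ act on $U_0^\vee$ with negative
weights. Hence $U_0^\vee\git\Gamma$ is a point, and $M$ is projective by
Proposition \ref{prop:GIT}(ii).

Let $(P,s)$ be a semistable family over $S$. By \eqref{eq:regular} the sheaf
$\pr_{S*}(P_W\otimes L)$ is locally free of rank $p$ and commutes with base
change. By Lemma \ref{lem:functor} and Proposition \ref{prop:comparison}(i), its
local bases define morphisms from open subsets of $S$ to $\Zss$. On overlaps
they differ by the action of $\Gamma$, so they glue to a morphism $S\to M$,
naturally in $S$. Any natural transformation from the moduli functor to a scheme
$M'$, evaluated on the universal family over $\Zss$, gives an invariant morphism
$\Zss\to M'$. This morphism determines the transformation, and it factors
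uniquely through the good quotient $M$. Thus $M$ corepresents the functor. Its
points are the S-equivalence classes by Proposition \ref{prop:comparison}(ii).

In the same way the open subscheme $\Zs/\Gamma$ corepresents the functor of
stable families. Its points are orbits, that is, isomorphism classes. Finally,
the type is locally constant in families. So it decomposes $\Zss$, and with it
$M$, into open and closed subschemes.\qed

\section{Examples}
\label{sec:examples}

\subsection{Principal Bundles}
Let $G$ be connected and semisimple. Take $N=1$, $a_1=0$, $V_1=\CC$ and
$\chi=0$. Then the decoration carries no information, and $M$ is Ramanathan's
moduli space \cite{Ram}. The parameter space $Z=A$ is affine in this case, and
$M$ is the $\operatorname{Proj}$ of the graded ring $\CC[A]^{\SL(Y)}$.

\subsection{Parabolic and Level Structures}
Let $F_i\subset\PP(V_i)$ be $G$-invariant closed subschemes. The condition that
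$s_i$ lies in the fiber of $P\times^GF_i$ defines an invariant closed subscheme
of $\Zss$. Its quotient is closed in $M$ and is the projective moduli space of
semistable bundles with such decorations. For $F_i$ a flag variety of $G$ one
obtains parabolic bundles. For $G$ connected semisimple and $F_i$ the wonderful
compactification of its adjoint group, one obtains the level structures of
\cite[\S4.2]{Beck}. Different kinds of structure may be imposed at different
points. These statements hold in the range $a_i\delta_i<1$ of Theorem
\ref{thm:main}. For the larger range of weights available in the parabolic case
we refer to \cite{HS} and \cite[\S4.1]{Beck}.

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed orbits
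and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math.
Soc. \textbf{365} (2013), 3643--3673.

\bibitem{BeckSwamps} N.~Beck, \emph{Moduli of decorated swamps on a smooth
projective curve}, arXiv:1408.1613.

\bibitem{Beck} N.~Beck, \emph{A generalization of principal bundles with a
parabolic or level structure}, arXiv:1507.02867.

\bibitem{Gie} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic
surface}, Ann. of Math. \textbf{106} (1977), 45--60.

\bibitem{GHH} M.~G. Gulbrandsen, L.~H. Halle and K.~Hulek, \emph{A relative
Hilbert--Mumford criterion}, Manuscripta Math. \textbf{148} (2015), 283--301,
arXiv:1404.7267.

\bibitem{HLH} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure
of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem{Heinloth} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic
stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom.
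Alg\'ebrique \textbf{1} (2017), Article 11.

\bibitem{HS} J.~Heinloth and A.~H.~W. Schmitt, \emph{The cohomology rings of
moduli stacks of principal bundles over curves}, Doc. Math. \textbf{15} (2010),
423--488.

\bibitem{Hoskins} V.~Hoskins, \emph{Stratifications for moduli of sheaves and
moduli of quiver representations}, arXiv:1407.4057.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{Kempf} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of
Math. \textbf{108} (1978), 299--316.

\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Mukai} S.~Mukai, \emph{An introduction to invariants and moduli},
Cambridge University Press, 2003.

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability
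flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Ram} A.~Ramanathan, \emph{Moduli for principal bundles over algebraic
curves I, II}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 301--328
and 421--449.

\bibitem{Schmitt02} A.~H.~W. Schmitt, \emph{Singular principal bundles over
higher dimensional manifolds and their moduli spaces}, arXiv:math/0201085.

\bibitem{Schmitt08} A.~H.~W. Schmitt, \emph{Geometric invariant theory and
decorated principal bundles}, European Mathematical Society, Z\"urich, 2008.

\bibitem{Zamora} A.~Zamora, \emph{GIT characterizations of Harder--Narasimhan
filtrations}, arXiv:1407.4223.

\end{thebibliography}
\end{document}
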